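\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\Sp{\mathsf{Sp}}
\def\PSp{\mathsf{PSp}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cg{\mathfrak{g}}
\def\cn{\mathfrak{n}}
\def\cp{\mathfrak{p}}
\def\cu{\mathfrak{u}}

\begin{document}
\title[Behrend's conjecture]{A short proof of the bounds for Behrend's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heinloth's theorem on Behrend's conjecture for principal bundles on curves. In good characteristic a single lifting argument deduces the conjecture from the uniqueness of the canonical reduction. This also lowers the bounds on the characteristic to $p>3$ for $F_4,E_6,E_7$ and to $p>5$ for $E_8$. The counterexample for $G_2$ in characteristic $2$ is read off from the root system.
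\end{abstract}
\maketitle

The canonical reduction of a principal bundle generalizes the Harder--Narasimhan filtration of a vector bundle. Behrend \cite{Behrend} showed that it exists and is unique in every characteristic, and he conjectured that it has no infinitesimal deformations. Heinloth \cite{Heinloth} proved the conjecture outside an explicit list of small characteristics and disproved it for $G_2$ in characteristic $2$. In this note we give a simpler proof of his theorem.

We first fix the terminology. Let $C$ be a connected smooth projective curve and $G$ a connected reductive group over a field $k$ of characteristic $p\geq 0$. Cohomology commutes with field extensions, so as in \cite{Heinloth} we take $k$ to be algebraically closed. A reduction $\cP_P$ of a $G$-bundle $\cP$ on $C$ to a parabolic subgroup $P$ is \emph{canonical} if
\begin{itemize}
\item[(a)] the $P/R_u(P)$-bundle $\cP_P/R_u(P)$ is semistable, and
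\item[(b)] $\deg\big(\cP_P\times^P \Lie(Q)/\Lie(P)\big)<0$ for every parabolic subgroup $Q\supsetneq P$.
\end{itemize}
We will use Behrend's uniqueness theorem in the following form: \emph{at most one section of $\cP/P\to C$ defines a canonical reduction} (\cite{Behrend}, Theorem 7.3 and Proposition 8.2; see \cite{Schieder} for another proof). This is a statement about $k$-points. It holds for all $G$ and $p$, including those for which the conjecture is false.

\begin{conjecture}[Behrend]
Write $\cg=\Lie(G)$ and $\cp=\Lie(P)$. Every canonical reduction $\cP_P$ satisfies $H^0(C,\cP_P\times^P\cg/\cp)=0$.
\end{conjecture}

\begin{theorem}\label{main}
Behrend's conjecture is
\begin{enumerate}
\item true in types $A_n,C_n$ for all $p$, and in types $B_n,D_n$ for $p\neq 2$;
\item true in type $G_2$ for $p\neq 2$;
\item false in type $G_2$ for $p=2$, on every curve of genus $g>1$;
\item true in types $F_4,E_6,E_7$ for $p\neq 2,3$;
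\item true in type $E_8$ for $p\neq 2,3,5$.
\end{enumerate}
\end{theorem}

This contains Theorem 1 of \cite{Heinloth}. Parts (1)--(3) are the same as there, while (4) and (5) replace the bounds $p>7$ for $F_4$ and $E_6$, $p>13$ for $E_7$ and $p>31$ for $E_8$.

The proof in \cite{Heinloth} establishes the semistability of various associated vector bundles. For classical groups it follows Ramanan \cite{Ramanan}. For $F_4$ and $E_n$ it follows Biswas and Holla \cite{BiswasHolla}, combining the low height theorem of \cite{IMP} with a computation for each of the $25$ maximal parabolic subgroups. For $G_2$ it uses Chevalley's matrices. We need none of this. Instead we turn an infinitesimal deformation into an automorphism which moves a canonical reduction, and this contradicts uniqueness. The automorphism is found by solving one linear equation at each step of a central series. Two cases of (1) and (2) are left over, namely $C_n$ for $p=2$ and $G_2$ for $p=3$, and each takes a few lines.

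The argument has the following precedents. In the last remark of \cite{Heinloth}, uniqueness is used to see that the reduced automorphism group of the counterexample preserves its canonical reduction. Jakob and Yun (\cite{JakobYun}, Section 1.3) prove, by means of a Springer isomorphism, that automorphism groups of $G$-bundles are reduced in pretty good characteristic. In those characteristics their theorem could be used in place of our Section \ref{lifting}. That section is an elementary substitute for the exponential map on unipotent radicals of class less than $p$, which is due to Serre and Seitz (\cite{Seitz}, Section 5). Neither of these results is used below. The bundle in (3) is Heinloth's, and only its verification is different here. Pauly \cite{Pauly} gave related counterexamples for orthogonal groups.

In Section \ref{levi} we pass to a Levi subgroup and record what uniqueness says there. Section \ref{lifting} proves the conjecture in good characteristic. Section \ref{symplectic} treats the symplectic groups in characteristic $2$, and Section \ref{G2} treats $G_2$ in characteristics $2$ and $3$.

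\section{Reduction to the Levi subgroup}\label{levi}

Passing to the adjoint group changes neither $\cP/P$, nor $\cg/\cp$, nor conditions (a) and (b). For a product of groups all of these split into factors. So we assume that $G$ is simple and adjoint.

Let $\cP_P$ be a canonical reduction. Choose a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $L\supset T$ be the Levi subgroup of $P$. Let $U$ be the unipotent radical of the \emph{opposite} parabolic subgroup and put $\cu=\Lie(U)$. Write $t(P)$ for the set of simple roots which are not roots of $L$. The centre $Z$ of $L$ is a torus whose character group has basis $t(P)$: restricting a root to $Z$ means keeping only its coefficients at $t(P)$. The weight spaces of $Z$ give a decomposition of $L$-modules
\[ \cu=\bigoplus_{\chi\neq 0}\cu_\chi . \]

Consider the $L$-bundle $\cE=\cP_P/R_u(P)$. For an $L$-variety $X$ we write $\cE(X)$ for the associated bundle. In this notation $L$ acts on subgroups of $G$ by conjugation.

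Filter $\cg/\cp$ by the sum of the coefficients of a root at $t(P)$. This filtration is $P$-stable, $R_u(P)$ acts trivially on the graded pieces, and their direct sum is the $L$-module $\cu$. Hence $\cP_P\times^P\cg/\cp$ has a filtration with associated graded bundle $\cE(\cu)$, and the conjecture for $\cP_P$ follows from
\begin{equation}\label{goal}
H^0(C,\cE(\cu_\chi))=0\quad\text{for all }\chi .
\end{equation}
The analogue of \eqref{goal} for the group $U$ holds in every characteristic.

\begin{lemma}\label{nosection}
The identity is the only global section of the group scheme $\cE(U)$.
\end{lemma}
\begin{proof}
Conditions (a) and (b) depend only on $\cE$, because characters of $P$ are trivial on $R_u(P)$. So the induced $P$-bundle $\cE\times^LP$ is a canonical reduction of the induced $G$-bundle $\cE\times^LG$. A section $u$ of $\cE(U)\subset\cE(G)$ is an automorphism of this $G$-bundle. It carries $\cE\times^LP$ to a reduction which is isomorphic to it as a $P$-bundle, and hence canonical. By uniqueness the two reductions coincide, so $u$ is a section of $\cE(P)$. But $U\cap P=1$.
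\end{proof}

\begin{remark}
Behrend states his conjecture for reductive group schemes over $C$. As noted in \cite{Heinloth}, this is no more general. On a finite \'etale cover of $C$ the adjoint group scheme becomes an inner form, that is, the automorphism group scheme of a principal bundle. The canonical parabolic subgroup stays canonical on this cover (\cite{Behrend}, Corollary 7.4), and pull-back is injective on global sections.
\end{remark}

\section{The lifting argument in good characteristic}\label{lifting}

We want to lift a section $x$ of $\cE(\cu_\chi)$ to $\cE(U)$. In characteristic $0$ one would take $u=\exp(x)$. If $z\in Z$ multiplies $x$ by an integer $a$, then $zuz^{-1}=u^a$. This equation makes sense in any characteristic, and we use it to define $u$.

\begin{proposition}\label{lift}
Let $\chi$ be a weight of $Z$ on $\cu$, and let $m$ be the largest integer with $\cu_{m\chi}\neq0$. If $p=0$ or $p>m$, then $H^0(C,\cE(\cu_\chi))=0$.
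\end{proposition}
\begin{proof}
For $j\geq1$ let $U_j\subset U$ be the product of the root subgroups for those roots which restrict to $n\chi$ for some integer $n\geq j$. By Chevalley's commutator formula,
\[ U_1\supset U_2\supset\dots\supset U_{m+1}=1 \]
are subgroups normalized by $L$, and $[U_i,U_j]\subset U_{i+j}$. The product of the root subgroups of weight $j\chi$ maps isomorphically onto $U_j/U_{j+1}$. So this quotient is a vector space on which $Z$ acts through the nontrivial character $j\chi$. The action of $L$ commutes with that of $Z$, hence with all scalars, and is therefore linear. Taking tangent spaces at the origin gives $U_j/U_{j+1}\cong\cu_{j\chi}$ as $L$-modules.

Let $\cU_j$ be the sheaf of sections of $\cE(U_j)$ for the \'etale topology of $C$. By the above, $\cU_j/\cU_{j+1}$ is the vector bundle $\cE(\cu_{j\chi})$, and it is central in $\cU_1/\cU_{j+1}$.

Let $a$ be an integer which is a primitive root modulo $p$, or $a=2$ if $p=0$. Our hypothesis on $p$ gives
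\begin{equation}\label{unit}
a^j-a\neq 0\ \text{ in }k\qquad\text{for }2\leq j\leq m .
\end{equation}
Choose $z\in Z(k)$ with $\chi(z)=a$. Since $z$ is central in $L$, conjugation by $z$ defines an automorphism $\sigma$ of $\cU_1$. It preserves the $\cU_j$ and acts on $\cU_j/\cU_{j+1}$ as multiplication by $a^j$. In particular every global section $x$ of $\cE(\cu_\chi)=\cU_1/\cU_2$ is a solution of
\begin{equation}\label{eigen}
\sigma(u)=u^a .
\end{equation}

We claim that, for $2\leq j\leq m$, a solution $u$ of \eqref{eigen} in $\cU_1/\cU_j$ lifts uniquely to a solution in $\cU_1/\cU_{j+1}$. Unique local lifts glue, so we may work locally and choose some lift $v$ of $u$. The defect $d(v)=\sigma(v)v^{-a}$ lies in $\cU_j/\cU_{j+1}$, which we write additively. The lifts of $u$ are the products $vw$ with $w$ in $\cU_j/\cU_{j+1}$. As this subgroup is central,
\[ d(vw)=d(v)+(a^j-a)\,w . \]
By \eqref{unit} the right hand side vanishes for exactly one $w$, which proves the claim.

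Thus $x$ lifts to a global section of $\cU_1/\cU_{m+1}=\cU_1$. By Lemma \ref{nosection} this section is the identity, so $x=0$.
\end{proof}

A root which restricts to $m\chi$ has a coefficient of absolute value at least $m$. So $m$ is at most the largest coefficient $c$ of the highest root (\cite{Bourbaki}, Planches):
\[
\begin{array}{c|ccccc}
\text{type} & A_n & B_n,C_n,D_n & G_2,E_6 & F_4,E_7 & E_8\\ \hline
c & 1&2&3&4&6
\end{array}
\]
Hence \eqref{goal} holds whenever $p=0$ or $p>c$. This gives parts (4) and (5) of Theorem \ref{main}. It also gives (1) and (2), except for $C_n$ with $p=2$ and $G_2$ with $p=3$.

\section{Symplectic groups in characteristic $2$}\label{symplectic}

Let $p=2$ and $G=\PSp(V)$. The group $G$ acts by conjugation on the algebra $\End(V)$, and this action commutes with the adjoint $x\mapsto x^*$ for the symplectic form. The parabolic subgroup opposite to $P$ is the stabilizer of a self-dual flag $V_\bullet$. The endomorphisms $x$ with $xV_i\subset V_{i-1}$ for all $i$ form a nilpotent $L$-stable subalgebra $\cn$. The central isogeny $\Sp(V)\to G$ gives $L$-equivariant identifications
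\[ U=\{u\in 1+\cn \mid u^*u=1\},\qquad \cu=\{x\in\cn\mid x^*=x\}, \]
where we have used $-x=x$.

Suppose that $x$ is a nonzero global section of $\cE(\cu)$, and let $y$ be its last nonzero power in $H^0(C,\cE(\cn))$. Then $y^*=y$ and $y^2=0$, so
\[ (1+y)^*(1+y)=1+2y+y^2=1 . \]
Thus $1+y$ is a nontrivial section of $\cE(U)$, contrary to Lemma \ref{nosection}. So \eqref{goal} holds, and part (1) is complete.

\section{The group $G_2$ in characteristics $2$ and $3$}\label{G2}

The counterexample comes from a well-known bundle (compare \cite{Heinloth}, \cite{Pauly}).

\begin{lemma}\label{frobenius}
Let $p=2$ and $g>1$, and let $F:C\to C$ be the absolute Frobenius morphism. Then $\cV=F_*\cO_C$ is semistable of rank $2$ and degree $g-1$, and $\Hom(F^*\cV,\cV)\neq0$.
\end{lemma}
\begin{proof}
The morphism $F$ is finite and flat of degree $2$. So $\cV$ has rank $2$ and the same Euler characteristic as $\cO_C$, which gives $\deg\cV=g-1$. A line subbundle $\cL\subset\cV$ gives by adjunction a nonzero map $\cL^{\otimes2}=F^*\cL\to\cO_C$, so $\deg\cL\leq0<\frac12\deg\cV$. Finally, the composite $F^*F_*\cO_C\twoheadrightarrow\cO_C\hookrightarrow F_*\cO_C$ is not zero.
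\end{proof}

Let $\alpha$ be the short and $\beta$ the long simple root of $G=G_2$, so that $\langle\alpha,\beta^\vee\rangle=-1$ and $\langle\beta,\alpha^\vee\rangle=-3$. They form a basis of $X^*(T)$, and the positive roots are
\[ \alpha,\quad \beta,\quad \alpha+\beta,\quad 2\alpha+\beta,\quad 3\alpha+\beta,\quad 3\alpha+2\beta . \]
We use two standard facts. First, suppose that $L$ has roots $\pm\gamma$, and that $\epsilon_1,\epsilon_2$ is a basis of $X^*(T)$ with $\epsilon_1-\epsilon_2=\gamma$ and $\langle\epsilon_1,\gamma^\vee\rangle=1$. Then $L$ has the root datum of $\GL_2$, so $L=\GL(V)$ for a plane $V$ with weights $\epsilon_1,\epsilon_2$. Second, an $L$-module with the same character as a simple module is isomorphic to it, since the character determines the composition factors.

\medskip
\emph{Case $p=2$.} Take $t(P)=\{\beta\}$. Then $L=\GL(V)$ with $\epsilon_1=2\alpha+\beta$ and $\epsilon_2=\alpha+\beta$. Let $V^{[2]}$ be the Frobenius twist of $V$. The weights $\epsilon_i-2\epsilon_j$ of $\Hom(V^{[2]},V)$ are
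\[ -\beta,\quad -\alpha-\beta,\quad -2\alpha-\beta,\quad -3\alpha-\beta , \]
and these are the weights of $\cu_{-\beta}$. As an $\SL_2$-module $\Hom(V^{[2]},V)$ is $V\otimes V^{[2]}$, which is simple by Steinberg's tensor product theorem (\cite{Jantzen}, II.3.17). Hence $\cu_{-\beta}\cong\Hom(V^{[2]},V)$. The only other weight of $\cu$ is $-3\alpha-2\beta=-\epsilon_1-\epsilon_2$, so as $L$-modules
\[ \cg/\cp\cong\Hom(V^{[2]},V)\oplus(\det V)^{-1}. \]

Let $g>1$, let $\cE$ be the $L$-bundle corresponding to the bundle $\cV$ of Lemma \ref{frobenius}, and put $\cP_P=\cE\times^LP$. Then
\[ \cP_P\times^P\cg/\cp\cong\big((F^*\cV)^\vee\otimes\cV\big)\oplus(\det\cV)^{-1}. \]
This bundle has degree $-3(g-1)<0$. Since $P$ is maximal and $\cE$ is semistable, $\cP_P$ is the canonical reduction of $\cE\times^LG$. By Lemma \ref{frobenius} the first summand has a nonzero global section, and we obtain part (3).

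\medskip
\emph{Case $p=3$.} We return to an arbitrary canonical reduction and check \eqref{goal}. Proposition \ref{lift} applies as soon as $m\leq2$. From the list of roots, $m=1$ if $P=B$, and $m\leq 2$ if $t(P)=\{\beta\}$. If $t(P)=\{\alpha\}$, then $m=1$ for $\chi=-2\alpha$ and $\chi=-3\alpha$.

There remains $t(P)=\{\alpha\}$ and $\chi=-\alpha$. Here $L=\GL(V)$ with $\epsilon_1=-\alpha$ and $\epsilon_2=-\alpha-\beta$. These are the weights of $\cu_\chi$, so $\cu_\chi\cong V$, and the vector bundle $\cE(V)$ is semistable by (a). The weights of $\cg/\cp$ add up to $-10\alpha-5\beta=5(\epsilon_1+\epsilon_2)$, so $\deg\cE(V)<0$ by (b) with $Q=G$. A semistable bundle of negative degree has no nonzero section. This settles part (2) and completes the proof of Theorem \ref{main}.

\begin{remark}
The construction in characteristic $2$ is defined over any perfect field over which $C$ is defined. The rank $2$ bundle $F_*(\Omega_C^{-1})$ used in \cite{Heinloth} is the dual of our $\cV$.
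\end{remark}

\end{document}
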